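\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[On the leading coefficient of the Homma--Kim bound]{On the leading coefficient of the Homma--Kim bound for nonsingular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a nonsingular hypersurface $X^n\subset\PP^{n+1}$ of degree $2\leq d\leq q$ over a finite field $\F_q$ of characteristic $p$. The bound for its number of points conjectured by Homma and Kim, and proved by Tironi, is asymptotic to $(d-1)|\PP^n(\F_q)|$. We replace the coefficient $d-1$ by the largest power of $p$ below $d$, with an explicit error which tends to zero as $n$ grows. We then lower it to an integer $\rho_q(d)$, which is the best possible integer if one singular point is allowed. We also find all the degrees for which the true coefficient for nonsingular hypersurfaces is $1$, and all those for which it is $d-1$.
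\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $q=p^r$ be a power of a prime $p$, let $X^n\subset\PP^{n+1}$ be a hypersurface of degree $d\geq2$ over $\F_q$, and write $N_q(X^n)$ for its number of $\F_q$-points.

Homma and Kim \cite{HK} bounded $N_q(X^n)$ for nonsingular hypersurfaces of even dimension. For nonsingular hypersurfaces of odd dimension $n\geq3$ they conjectured that
\begin{equation}\label{conj}
N_q(X^n)\leq\theta_n^{d,q}:=\left((d-1)q^{\frac{n+1}{2}}+1\right)N_q(\PP^{\frac{n-1}{2}})\ . \tag{*}
\end{equation}
Datta \cite{Da} proved this for $n=3$, $d\leq q$ and $(d,q)\neq(4,4)$. Tironi \cite{Ti} proved it for $n=3$, and for all odd $n\geq5$ when $d\leq q$. The remaining degrees follow quickly from coding theory (Remark \ref{rem-q+1}), so \emph{we assume throughout that $2\leq d\leq q$}.

As $n\to\infty$ we have $\theta_n^{d,q}\sim(d-1)N_q(\PP^n)$. The coefficient $d-1$ is attained by quadrics and by Hermitian hypersurfaces. It can be lowered to $1$ when $(d-1)^2<q$, by Deligne's theorem \cite{De}, and when $d<p$, by Weyl differencing as in \cite{B}. (See \cite{BL} for related results when $d<p$, and \cite{AV} for recent bounds on surfaces.) When $d>\sqrt q+1$, however, Deligne's estimate is trivial for large $n$, and when $d\geq p$ differencing can destroy a nonsingular form altogether.

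In this note we look for the correct coefficient in every degree and characteristic, with no condition on the parity of $n$. Put $c(X^n):=n-\dim\Sing X^n$, where $\dim\emptyset=-1$. Thus $c(X^n)=n+1$ when $X^n$ is nonsingular.

\begin{thm}\label{thm1}
Let $s\geq 1$ be the largest power of $p$ such that $s<d$. Let $X^n$ be a nonsingular hypersurface of degree $d$ over $\F_q$ and put $c:=n+1$. Then
$$N_q(X^n)\leq\left(\frac{s}{q}+2\left(\frac{d-1}{ps}\right)^{\frac{c}{2p^2\log 4c}}\right)N_q(\PP^{n+1})\ .$$
The same inequality holds for a singular $X^n$ with $c:=c(X^n)\geq1$.
\end{thm}

Since $d-1<ps$, the right hand side is asymptotic to $sN_q(\PP^n)$. In particular, the proportion of the points of $\PP^{n+1}(\F_q)$ lying on $X^n$ is at most $1/p+o(1)$. If $d-1$ is not a power of $p$, Theorem \ref{thm1} is strictly stronger than \eqref{conj} as soon as $(n+1)/\log(4n+4)\geq2p^2q\log 4q$.

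To describe the finer coefficient, for $0\leq j<r$ define
$$d_j:=a_j+p^j,\qquad\text{where}\quad 1\leq a_j\leq q-1,\quad a_j\equiv p^j(d-1)\pmod{q-1}\ .$$
Then $d_0=d$. If $p\nmid d$, the $d_j$ are the numbers obtained by rotating the $r$ digits of $d$ in base $p$. We call a polynomial \emph{admissible} if it has the form
\begin{equation}\label{adm}
P(t)=t+\sum_{e}c_e\,t^{e_1p+\dots+e_{r-1}p^{r-1}},\qquad c_e\in\F_q\ ,
\end{equation}
where $e\in\mathbb{Z}_{\geq0}^{r-1}$ runs over the solutions of $e_1d_1+\dots+e_{r-1}d_{r-1}\leq d$. Let $\rho_q(d)$ be the largest number of distinct roots in $\F_q$ of an admissible polynomial. We will see that $\rho_q(d)\leq s$.

\begin{thm}\label{thm2}
Put $\rho:=\rho_q(d)$. For every $\varepsilon>0$ there is an integer $c_0=c_0(q,\varepsilon)$ such that
$$N_q(X^n)\leq(\rho+\varepsilon)\,N_q(\PP^n)$$
for every hypersurface $X^n$ of degree $d$ over $\F_q$ with $c(X^n)\geq c_0$, and so for every nonsingular one with $n\geq c_0$. Conversely, as $n\to\infty$ there are hypersurfaces $X^n$ of degree $d$ over $\F_q$ with at most one singular point and with
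$$N_q(X^n)\geq\left(\rho-\frac{\rho-1}{q}-o(1)\right)N_q(\PP^n)\ .$$
Hence the first assertion fails for every integer smaller than $\rho$.
\end{thm}

For instance, $\rho_q(q)=1$ and, for $q>2$, $\rho_q(q-1)=q/p$. If $q=p^2$ and $d=ap+b$ with $1\leq b\leq p$, then $d_1=bp+a$. So $\rho_q(d)=p$ for $b\leq a$ and $\rho_q(d)=1$ for $b>a$. Over $\F_9$ the three coefficients compare as follows.
$$\begin{array}{c|cccccccc}
d&2&3&4&5&6&7&8&9\\ \hline
d-1&1&2&3&4&5&6&7&8\\
s&1&1&3&3&3&3&3&3\\
\rho_9(d)&1&1&3&1&1&3&3&1
\end{array}$$

Finally, let $M_q(n,d)$ be the maximum of $N_q(X^n)$ over all nonsingular hypersurfaces of degree $d$.

\begin{thm}\label{thm3}
As $n\to\infty$, the following statements hold.
\begin{enumerate}
\item[(a)] If $d_j>d$ for all $1\leq j<r$, then $M_q(n,d)\sim N_q(\PP^n)$. Otherwise, $\liminf M_q(n,d)/N_q(\PP^n)>1$.
\item[(b)] If $p\nmid d$ and $d_j\geq d$ for all $j$, then $M_q(n,d)\sim\rho_q(d)N_q(\PP^n)$. Here $\rho_q(d)=q/p^k$, where $\F_{p^k}$ is the field generated by the $d$-th powers in $\F_q$.
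\item[(c)] $M_q(n,d)\sim\theta_n^{d,q}$ for odd $n$ if and only if $d=2$ or $d=\sqrt q+1$.
\end{enumerate}
\end{thm}

These results concern large dimension and do not supersede \eqref{conj} for small $n$. Our proof gives no value for $c_0$. Moreover, when some $d_j$ is smaller than $d$, we do not know in general whether the lower bound of Theorem \ref{thm2} can be reached with no singular point at all.

The proof of Theorem \ref{thm1} estimates a Hilbert--Kunz function. It uses a version of Tougeron's implicit function theorem \cite{To} and tensor products of Jordan blocks, as in Han and Monsky \cite{HM}. The proof of Theorem \ref{thm2} combines a theorem of Kaufman and Lovett \cite{KL} with the ultraproduct method of Erman, Sam and Snowden \cite{ESS}.

\section{Notation and preliminary results}\label{sec1}

Put $\Bbbk:=\overline{\F}_q$ and $N:=n+2$. Write $X^n=V(F)$ for a form $F\in\F_q[x_0,\dots,x_{n+1}]$ of degree $d$. The set $\Sing X^n$ is defined over $\Bbbk$ by $F$ and its partial derivatives. Let $\delta(F)$ be the proportion of the points of $\F_q^N$ at which $F$ vanishes. From $N_q(X^n)=(\delta(F)q^N-1)/(q-1)$ we get
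\begin{equation}\label{density}
N_q(X^n)\leq\delta(F)N_q(\PP^{n+1}),\qquad \frac{N_q(X^n)}{N_q(\PP^n)}=q\,\delta(F)+O(q^{-n})\ .
\end{equation}
Distributions of polynomials always refer to a uniformly chosen point of $\F_q^N$. We put $\psi(t):=\exp(2\pi i\Tr_{\F_q/\F_p}(t)/p)$.

\begin{rem}\label{rem-q+1}
We briefly leave the range $d\leq q$. For odd $n\geq3$, the inequality \eqref{conj} is trivial if $d\geq q+2$. If $d=q+1$, it says that $X^n$ misses at least $q^{(n+1)/2}$ points of $\PP^{n+1}(\F_q)$. By the minimum distance of projective Reed--Muller codes \cite{S}, a hypersurface of degree $q+1$ misses either no point or at least $(q-1)q^{n-1}\geq q^{(n+1)/2}$ points. In the first case $F=\sum a_{ij}x_i^qx_j$ for an alternating matrix $(a_{ij})$ of odd order, and a rational vector in its kernel is a singular point. So \eqref{conj} holds in all degrees.
\end{rem}

\begin{lem}\label{lem-rho}
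With $s$ as in Theorem \ref{thm1}, we have:
\begin{enumerate}
\item[(i)] if $j\geq1$ and $d_j\leq d$, then $q/s\leq p^j\leq s$;
\item[(ii)] $1\leq\rho_q(d)\leq s$;
\item[(iii)] if $d_j>d$ for all $j\geq1$, the admissible polynomials are the $t+c_0$, and otherwise $\rho_q(d)\geq p$;
\item[(iv)] $\rho_q(d)=d-1$ if and only if $d=2$ or $d=\sqrt q+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) From $p^j<d_j\leq d$ we get $p^j\leq s$. If $p^j(d-1)<q$, then $d_j=p^jd>d$. Hence $q\leq p^j(d-1)<p^{j+1}s$.

(ii) By (i), an admissible polynomial is $P=t+G(t^{q/s})$, where the second summand has degree less than $d$. Thus $\deg G<s$. For $\tau\in\F_q$ we have $P(\tau^s)=\tau^s+G(\tau)$, so $P$ has at most $s$ roots.

(iii) The first assertion is clear. If $d_j\leq d$, then $t-t^{p^j}$ is admissible.

(iv) Suppose $\rho_q(d)=d-1>1$. Then $s=d-1$, and some exponent in \eqref{adm} satisfies $\sum e_jp^j\geq d-1$. This forces $\sum e_ja_j=1$, so $a_j=1$ and $p^j=s$ for some $j$. Then $s^2\equiv1\pmod{q-1}$ with $1<s<q$, that is, $s^2=q$. Conversely, $\rho_q(2)=1$ by (ii), and $t-t^{\sqrt q}$ is admissible for $d=\sqrt q+1$.
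\end{proof}

The next two examples will provide the lower bounds.

\begin{ex}\label{fermat}
Let $p\nmid d$ and let $k\geq 1$ be minimal with $p^kd\equiv d\pmod{q-1}$. Then $k\mid r$, and $d_j=d$ if and only if $k\mid j$. The set of $d$-th powers in $\F_q$ contains $0$ and generates $\F_{p^k}$ additively. Hence the distribution of $\sum x_i^d$ tends to the uniform one on $\F_{p^k}$ as $n\to\infty$. So the Fermat hypersurface, which is nonsingular, has $(q/p^k+o(1))N_q(\PP^n)$ points.
\end{ex}

\begin{ex}\label{chain}
For any $d$, consider the forms
$$g_j:=\sum_{i=0}^{n}x_i^{a_j}x_{i+1}^{p^j}\qquad(0\leq j<r)\ .$$
Then $\deg g_j=d_j$, and $g_j=g_0^{p^j}$ as functions on $\F_q^N$. The distribution of $(g_0,x_0,x_{n+1})$ tends to the uniform one on $\F_q^3$. To see this, fix $x_{n+1}$ and the variables of even index. With probability tending to $1$, there is an even $i\leq n-2$ with $x_i\neq0=x_{i+2}$. Then $x_{i+1}$ enters $g_0$ only through the term $x_i^{d-1}x_{i+1}$, so $g_0$ is uniformly distributed.
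\end{ex}

In the next two lemmas and in Section \ref{sec2}, put
$$S:=\Bbbk[x_0,\dots,x_{n+1}],\qquad A:=S/(x_0^q,\dots,x_{n+1}^q)\ ,$$
and let $J\subset S$ be the ideal generated by the partial derivatives $F_i$ of $F$. Dimensions and unadorned tensor products are taken over $\Bbbk$. The first part of the following proof is Tougeron's argument \cite{To}.

\begin{lem}\label{lem-toug}
Let $T$ be a finite-dimensional commutative local $\Bbbk$-algebra with maximal ideal $\mathfrak n$, such that $u^q=0$ for all $u\in\mathfrak n$. Let $M$ be a finite $T$-module and let $\Psi\in\mathfrak nJ^2(S\otimes T)$. Then the rank of $F$ on $A\otimes M$ is at least the rank of $\Psi$.
\end{lem}

\begin{proof}
We work with ideals of $S\otimes T$. Suppose that we have $u_i\in\mathfrak nJ$ with $F+\Psi-F(x+u)\in\mathfrak n^aJ^2$. For $a=1$ we can take $u=0$. Write this difference as $\sum F_iv_i$ with $v_i\in\mathfrak n^aJ$. Since $F_i(x+u)-F_i\in\mathfrak nJ$ and $v_iv_j\in\mathfrak n^{2a}J^2$, Taylor's formula gives $F+\Psi-F(x+u+v)\in\mathfrak n^{a+1}J^2$. After finitely many steps we reach $F(x+u)=F+\Psi$.

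As $u_i^q=0$, the substitution $x\mapsto x+u$ defines a $T$-algebra endomorphism of $A\otimes T$. It is the identity modulo $\mathfrak n$, hence an automorphism. Tensoring with $M$ over $T$, we see that $F$ and $F+\Psi$ are conjugate operators on $A\otimes M$. The same holds with $t^{-1}\Psi$ in place of $\Psi$. So $tF+\Psi$ has the same rank as $F$ for all $t\in\Bbbk^*$, and the rank cannot be larger at $t=0$.
\end{proof}

Given $y_1,\dots,y_c\in A$, let $\Lambda$ be the exterior algebra on $e_1,\dots,e_c$ and put $\omega:=\sum y_ie_i$. For a finite $A$-module $U$, let $h(U)$ be the total dimension of the cohomology of the Koszul complex $(U\otimes\Lambda,\omega)$. Let $U':=\omega(U\otimes\Lambda)$, which is again an $A$-module.

\begin{lem}\label{lem-kos}
We have $\dim U'=2^{c-1}\dim U-\frac12h(U)$ and $h(U')\leq c\,2^{c+1}h(U)$.
\end{lem}

\begin{proof}
The equality follows from $\omega^2=0$. In a short exact sequence, the value of $h$ on any term is at most the sum of its values on the other two. Let $Z^j,B^j,H^j$ be the cocycles, coboundaries and cohomology of $U\otimes\Lambda$ in degree $j$. From
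$$0\to Z^j\to U\otimes\Lambda^j\to B^{j+1}\to0,\qquad 0\to B^j\to Z^j\to H^j\to0$$
we get $h(B^{j+1})\leq h(B^j)+2^c\dim H^j+\binom cjh(U)$. As $B^0=0$, this gives $h(B^j)\leq2^{c+1}h(U)$ for all $j$. Finally, $U'=B^1\oplus\dots\oplus B^c$.
\end{proof}

We will also use the following result.

\begin{thm}[{Kaufman--Lovett \cite[Theorem 2]{KL}}]\label{thm-KL}
Given $p$, $D\geq2$ and $\eta>0$, there is an integer $b$ with the following property. If $f:\F_p^m\to\F_p$ is a polynomial of degree at most $D$, in any number of variables, and $|p^{-m}\sum_x e^{2\pi if(x)/p}|\geq\eta$, then $f=\Phi(f_1,\dots,f_b)$ for some function $\Phi:\F_p^b\to\F_p$ and some polynomials $f_i$ of degree less than $D$.
\end{thm}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

The forms $F$ and $x_i^q$ are the top degree parts of $F$ and $x_i^q-x_i$. This gives the usual footprint bound
\begin{equation}\label{foot}
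\delta(F)\,q^N=\dim S/(F,x_0^q-x_0,\dots,x_{n+1}^q-x_{n+1})\leq\dim A/FA\ .
\end{equation}
In view of Lemma \ref{lem-toug}, we look for an operator $\Psi$ with a small cokernel, that is, with few Jordan blocks.

Put $\nu:=q/(ps)$, which is a power of $p$, and $\beta:=(d-1)/(ps)<1$. The homogeneous ideal $(F,J)$ has height $c+1$, so $J$ has height at least $c$. Hence $c$ general linear combinations $f_1,\dots,f_c$ of the $F_i$ form a regular sequence. We use the notation of Lemma \ref{lem-kos} with $y_i:=f_i^\nu$. These forms have degree $\beta q$.

\begin{claim}\label{cl1}
$h(A)\leq2^c\beta^cq^N$.
\end{claim}

\begin{proof}
The ideal $(x_0^q,\dots,x_{n+1}^q)$ is invariant under linear changes of coordinates. So we may assume that $y_1,\dots,y_c,x_c,\dots,x_{n+1}$ is a regular sequence. Both $y=(y_1,\dots,y_c)$ and $z=(x_0^q,\dots,x_{c-1}^q)$ are then regular sequences in $\overline S:=S/(x_c^q,\dots,x_{n+1}^q)$. The Koszul homology of $y$ on $A=\overline S/(z)$ is $\mathrm{Tor}^{\overline S}(\overline S/(y),\overline S/(z))$, which is also the Koszul homology of $z$ on $\overline S/(y)$. Its dimension is therefore at most $2^c\dim\overline S/(y)=2^c(\beta q)^cq^{N-c}$.
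\end{proof}

Fix an integer $L\geq1$. Let $E$ be the exterior algebra on symbols $e_{i,l}$, with $1\leq i\leq c$ and $1\leq l\leq2L$. In $A\otimes E$, define
$$\omega_l:=\sum_{i=1}^cy_ie_{i,l},\qquad \Omega:=\omega_1\omega_2+\omega_3\omega_4+\dots+\omega_{2L-1}\omega_{2L}\ .$$

\begin{claim}\label{cl2}
The number of Jordan blocks of $\Omega$ on $A\otimes E$ of size less than $p$ is at most $\varepsilon_L\dim(A\otimes E)$, where
$$\varepsilon_L:=\cos^{2L}\left(\frac{\pi}{2p}\right)+\frac13(4c)^{2L}\beta^c\ .$$
\end{claim}

\begin{proof}
Put $U_0:=A$ and $U_{l+1}:=U_l'$, and write $\dim U_l=\mu_l\,2^{(c-1)l}q^N$. By Claim \ref{cl1} and Lemma \ref{lem-kos},
$$h(U_l)\leq(4c)^l\,2^{(c-1)l}\,2^c\beta^cq^N,\qquad \mu_{l+1}\geq\mu_l-(4c)^l\beta^c\ .$$
Hence $1-\mu_{2L}\leq\frac13(4c)^{2L}\beta^c$.

Identify the vector space $E$ with $\Lambda^{\otimes2L}$. On each multigraded piece, $\omega_1\cdots\omega_{2L}$ agrees up to sign with $\omega$ applied successively to the $2L$ factors. So it has rank $\dim U_{2L}$. Now regard $A\otimes E$ as a module over the exterior algebra $W$ on $2L$ generators acting as the $\omega_l$. The algebra $W$ is self-injective and its socle is spanned by the product of the generators. Thus $A\otimes E$ has a free direct summand of rank $\dim U_{2L}$, that is, of dimension $\mu_{2L}\dim(A\otimes E)$. A complement contributes at most $(1-\mu_{2L})\dim(A\otimes E)$ blocks.

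It remains to count the blocks of $\Omega$ on $W$. Let $V_j$ denote a nilpotent Jordan block of size $j$, and let a tensor product carry the sum of the operators on its factors. Then $W=(V_2\oplus V_1\oplus V_1)^{\otimes L}$. We have $V_2\otimes V_j=V_{j-1}\oplus V_{j+1}$ for $1\leq j<p$, and $V_2\otimes V_p=V_p\oplus V_p$ (see \cite{HM}). Consider the additive function given by
$$V_j\mapsto\frac{\sin(j\pi/p)}{\sin(\pi/p)}\qquad(1\leq j\leq p)\ .$$
It is at least $1$ for $j<p$ and zero for $j=p$. Tensoring with $V_2$ multiplies it by $2\cos(\pi/p)$. So $W$ has at most $(2+2\cos(\pi/p))^L=\cos^{2L}(\pi/2p)\dim W$ blocks of size less than $p$.
\end{proof}

\begin{claim}\label{cl3}
$\dim A/FA\leq(s/q+\varepsilon_L)\,q^N$.
\end{claim}

\begin{proof}
For $1\leq i,j\leq c$, put $\epsilon_{ij}:=\sum_{l=1}^Le_{i,2l-1}e_{j,2l}$, so that $\Omega=\sum y_iy_j\epsilon_{ij}$. Each $\epsilon_{ij}$ is a sum of central elements of square zero, so $\epsilon_{ij}^p=0$. With central variables $t_{ij}$, put
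$$T:=\Bbbk[t_{ij}]/(t_{ij}^{p\nu}),\qquad M:=E[t_{ij}]/(t_{ij}^\nu-\epsilon_{ij}),\qquad\Psi:=\sum_{i,j}f_if_jt_{ij}\ .$$
Then $M$ is a $T$-module and is free over $E$. As $p\nu=q/s\leq q$, Lemma \ref{lem-toug} applies.

On $A\otimes M$ we have $\Psi^\nu=\Omega$ and $\Psi^{p\nu}=0$. The operator $\Psi$ has at most $(s/q)\dim(A\otimes M)$ blocks of size $p\nu$. Each smaller block of $\Psi$ splits under $\Psi^\nu$ into blocks of which at least one has size less than $p$. Since $A\otimes M$ is a sum of copies of $A\otimes E$, Claim \ref{cl2} shows that $\Psi$ has at most $\varepsilon_L\dim(A\otimes M)$ smaller blocks. So the cokernel of $\Psi$, and hence that of $F$, has dimension at most $(s/q+\varepsilon_L)\dim(A\otimes M)$. We conclude by dividing by $\dim M$.
\end{proof}

Claim \ref{cl3} holds trivially for $L=0$ as well. Take $L:=\lfloor c\log(1/\beta)/(4\log4c)\rfloor$. Since $\cos^2(\pi/2p)\leq e^{-2/p^2}$, we obtain
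$$\varepsilon_L\leq e^{1/2}\beta^{\frac{c}{2p^2\log4c}}+\tfrac13\beta^{\frac c2}\leq2\beta^{\frac{c}{2p^2\log4c}}\ .$$
Together with \eqref{density} and \eqref{foot}, this proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We prove the upper bound in Subsection \ref{sub1} and construct the examples in Subsection \ref{sub2}.

\subsection{The upper bound}\label{sub1}
If the first assertion of Theorem \ref{thm2} failed, there would be a sequence of counterexamples of one degree $d$ with $c(X^n)\to\infty$. By \eqref{density}, it is enough to prove the following.

\begin{prop}\label{prop-avg}
Let $(F_m)_{m\geq1}$ be forms of degree $d$ over $\F_q$ with $c(V(F_m))\to\infty$, and let $\mathcal U$ be a nonprincipal ultrafilter on the positive integers. Then $\lim_{\mathcal U}q\,\delta(F_m)$ is an average of numbers of roots of admissible polynomials.
\end{prop}

Below, ``for almost all $m$'' refers to $\mathcal U$. The functions $\F_q^N\to\F_q$ have a basis consisting of the monomials
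$$\prod_{i}\prod_{j=0}^{r-1}x_{ij}^{\,b_{ij}},\qquad x_{ij}:=x_i^{p^j},\quad 0\leq b_{ij}<p\ .$$
We give such a monomial the \emph{weight} $w\in\mathbb Z_{\geq0}^r$, where $w_j:=\sum_ib_{ij}$. Put $|w|:=\sum w_j$ and $\deg w:=\sum w_jp^j$, and let $\sigma$ be the cyclic shift $(\sigma w)_{j+1}=w_j$. The number $\deg w$ is the usual degree in the $x_i$. The $x_{ij}$ form a basis of the $\F_p$-linear maps $\F_q^N\to\F_q$. So the monomials with $|w|\leq D$ span the functions of degree at most $D$ on $\F_p^{rN}=\F_q^N$.

Let $R_w$ be the ultraproduct, over $m$, of the spans of the monomials of weight $w$ in the variables of $F_m$. Then $R:=\bigoplus_wR_w$ is a ring of classes of sequences of functions, with $R_0=\F_q$. The map $\phi(f):=f^p$ is a semilinear bijection $R_w\to R_{\sigma w}$, and $\phi^r=1$.

Products of monomials are reduced by the rule $x_{ij}^p=x_{i,j+1}$, with $j$ taken modulo $r$. Each use of this rule lowers $|w|$ and does not raise $\deg w$. Replacing the rule by $x_{ij}^p=0$ gives a second product on the vector space $R$. Denote the resulting ring by $\overline R$. It is graded by the weights, and $\phi$ is also an automorphism of $\overline R$. Let $I$ be the ideal of $\overline R$ spanned by the $R_w$ with $w\neq 0$.

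Suppose that $w\neq0$ has period $k$ under $\sigma$. By Galois descent for $\F_q/\F_{p^k}$, the space $R_w$ is spanned by vectors fixed by $\phi^k$. Among them choose a basis of $R_w$ modulo $I^2$, and carry it to $R_{\sigma^jw}$ by $\phi^j$ for $0<j<k$. Doing this for every orbit of weights, we get a set $\mathcal G$ of homogeneous elements which is a basis of $I/I^2$ and is permuted by $\phi$. If the weight $w(g)$ of $g\in\mathcal G$ has period $k$, then the orbit of $g$ has $k$ elements and $g$ takes values in $\F_{p^k}$.

The set $\mathcal G$ generates $\overline R$. By induction on $|w|$ and the above property of the reduction rule, we obtain:
\begin{itemize}
\item[$(\dagger)$] every element of $R_w$ is a linear combination of products $g_1\cdots g_l$, taken in $R$, with $g_i\in\mathcal G$, $\sum|w(g_i)|\leq|w|$ and $\sum\deg w(g_i)\leq\deg w$.
\end{itemize}

The next proof adapts the derivation argument of \cite[\S 2.1]{ESS}.

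\begin{claim}\label{cl4}
The monomials in the elements of $\mathcal G$ with all exponents less than $p$ are linearly independent in $R$.
\end{claim}

\begin{proof}
Taking the terms with largest $|w|$, it suffices to prove this in $\overline R$. In this proof, degree means $|w|$. A sequence of operators $\partial/\partial x_{i_m,j}$ defines a derivation of $\overline R$ of degree $-1$. Since the exponents $b_{ij}$ are less than $p$, a homogeneous element of positive degree killed by all these derivations is zero.

Order $\mathcal G$ totally, compatibly with the degree. Fix $g\in\mathcal G$ and let $B$ be the subalgebra generated by its predecessors. Then $g\notin B$, and $B$ contains all elements of degree less than that of $g$. So $\partial B\subseteq B$ and $\partial g\in B$ for each of our derivations $\partial$. It is enough to show that $1,g,\dots,g^{p-1}$ are linearly independent over $B$.

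If not, take a homogeneous relation $\sum_{i=0}^lb_ig^i=0$ of least degree, with $b_i\in B$, $b_l\neq0$ and $1\leq l<p$. Applying $\partial$ gives a relation of smaller degree, all of whose coefficients must vanish. The coefficient of $g^l$ is $\partial b_l$, so $b_l$ is a constant. The coefficient of $g^{l-1}$ is then $\partial(lb_lg+b_{l-1})$. Hence $lb_lg+b_{l-1}=0$, contrary to $g\notin B$.
\end{proof}

\begin{claim}\label{cl5}
Let $g_1,\dots,g_l\in\mathcal G$ lie in distinct orbits, of sizes $k_1,\dots,k_l$. Then the distribution of $(g_1,\dots,g_l)$ tends along $\mathcal U$ to the uniform one on $\prod_i\F_{p^{k_i}}$.
\end{claim}

\begin{proof}
Take $\alpha_i\in\F_{p^{k_i}}$, not all zero, and put
$$f:=\sum_i\Tr_{\F_{p^{k_i}}/\F_p}(\alpha_ig_i)=\sum_i\sum_{j<k_i}\alpha_i^{p^j}\phi^j(g_i)\ .$$
We must show that the mean of $e^{2\pi if/p}$ tends to zero. Let $D$ be the largest $|w(g_i)|$ with $\alpha_i\neq0$. If $D=1$, then $f$ is a nonzero $\F_p$-linear function and the mean is zero.

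Let $D\geq2$ and suppose that the limit is not zero. By Theorem \ref{thm-KL}, $f=\Phi(f_1,\dots,f_b)$ in $R$, with $f_i\in\bigoplus_{|w|<D}R_w$. Here we use that there are finitely many functions $\Phi$, all of them polynomials, so one of them works for almost all $m$. By $(\dagger)$, $f$ is a polynomial in elements $g\in\mathcal G$ with $|w(g)|<D$. Using $g^p=\phi(g)$, we can make all its exponents less than $p$. Comparing with the definition of $f$ contradicts Claim \ref{cl4}.
\end{proof}

Let $F\in R$ be the class of the sequence $(F_m)$. By $(\dagger)$, we can write $F$ as a polynomial $\Gamma$ in finitely many elements of $\mathcal G$. If each $g$ is given the degree $\deg w(g)$, all monomials of $\Gamma$ have degree at most $d$.

\begin{claim}\label{cl6}
$\Gamma$ contains a term $\alpha g$ with $\alpha\in\F_q^*$, $g\in\mathcal G$, $\deg w(g)=d$ and $w(g)_0\geq1$.
\end{claim}

\begin{proof}
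Represent each $g$ by a sequence of forms of degree $\deg w(g)$, and let $\Gamma_m$ be the polynomial obtained by substituting the $m$-th forms in $\Gamma$. For almost all $m$, the polynomial $F_m-\Gamma_m$ vanishes at all $\F_q$-points. As its degree is at most $d\leq q$, it is a linear combination of the $x_i^q-x_i$. So its part of degree $d$ is a $p$-th power. The forms representing an element $g$ with $w(g)_0=0$ are also $p$-th powers.

Suppose that the claim fails, and compare the parts of degree $d$. We get $F_m=\sum_{i=1}^bG_iH_i$, where the $G_i,H_i$ are forms of positive degree and $b$ does not depend on $m$. Their common zeros are singular points of $V(F_m)$. Thus $c(V(F_m))<2b$ for almost all $m$, a contradiction.
\end{proof}

Fix $g$ as in Claim \ref{cl6}, with weight $w$ of period $k$. Write $w=(1,0,\dots,0)+w'$. Then $\deg\sigma^jw'$ is positive and congruent to $p^j(d-1)$ modulo $q-1$. Therefore
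\begin{equation}\label{rot}
\deg\sigma^jw\geq p^j+a_j=d_j\qquad(0\leq j<r)\ .
\end{equation}
Fix the values of all the orbits occurring in $\Gamma$ other than that of $g$. Since $g$ has degree $d$, it occurs in $\Gamma$ only through the term $\alpha g$. So $\Gamma$ becomes
$$\alpha g+H(\phi (g),\dots,\phi^{k-1}(g))\ ,$$
where $H$ has degree at most $d$ when $\phi^j(g)$ is given the degree $\deg\sigma^jw$.

By Claim \ref{cl5}, in the limit $g$ is uniform on $\F_{p^k}$ and independent of the fixed values. We may thus replace it by $\Tr_{\F_q/\F_{p^k}}(t)$, with $t$ uniform on $\F_q$. Then $\phi^j(g)$ becomes the sum of the $t^{p^i}$ with $0\leq i<r$ and $i\equiv j\pmod k$. For these $i$ we have $d_i\leq\deg\sigma^iw=\deg\sigma^jw$ by \eqref{rot}, and $i=0$ occurs only for $j=0$. Hence $\Gamma$ becomes $\alpha P(t)$ with $P$ admissible. Averaging over the fixed values proves Proposition \ref{prop-avg}.

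\begin{rem}\label{rem-one}
If $\rho_q(d)=1$, every admissible polynomial has exactly one root, by Lemma \ref{lem-rho}(iii). So Proposition \ref{prop-avg} gives $N_q(X^n)\sim N_q(\PP^n)$ for all nonsingular hypersurfaces of degree $d$ as $n\to\infty$.
\end{rem}

\subsection{The examples}\label{sub2}
By Remark \ref{rem-one} and Example \ref{fermat}, we may assume that $d\neq2,\sqrt q+1$. Take $P$ as in \eqref{adm} with $\rho$ roots. Translations of $t$ preserve admissibility and $\rho<q$, so we may assume that $P(0)\neq0$. With the forms $g_j$ of Example \ref{chain}, define the form of degree $d$
$$F:=g_0+\sum_ec_e\,x_0^{\,d-\sum e_jd_j}\,g_1^{e_1}\cdots g_{r-1}^{e_{r-1}}\ .$$
At the $\F_q$-points with $x_0=1$ we have $F=P(g_0)$. At those with $x_0=0$, the form $F$ vanishes whenever $g_0$ does. By Example \ref{chain},
$$q\,\delta(F)\geq\left(1-\frac1q\right)\rho+\frac1q-o(1)=\rho-\frac{\rho-1}{q}-o(1)\ .$$

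It remains to find the singular points. Regard $F$ as a polynomial in $x_0,g_0,\dots,g_{r-1}$, and let $\lambda_j$ be its derivative with respect to $g_j$. With the convention $x_{n+2}=0$, we have
\begin{equation}\label{partials}
\frac{\partial F}{\partial x_i}=x_{i-1}^{d-1}+\sum_{j=0}^{r-1}\lambda_ja_j\,x_i^{a_j-1}x_{i+1}^{p^j}\qquad(1\leq i\leq n+1)\ .
\end{equation}
At a singular point, $x_{i+1}=0$ therefore implies $x_{i-1}=0$. So $x_n=x_{n-2}=\dots=0$, and all the $g_j$ vanish. Then $F=P(0)x_0^d$ gives $x_0=0$, and so $\lambda_j=0$ unless $d_j=d$.

If $d_j=d$ and $a_j=1$, then $d=p^j+1$ and $p^{2j}\equiv1\pmod{q-1}$. This gives $d=2$ or $d=\sqrt q+1$, which we excluded. Hence $a_j\geq2$ whenever $\lambda_j\neq0$, and by \eqref{partials} $x_i=0$ implies $x_{i-1}=0$. So the only possible singular point is $(0:\dots:0:1)$. The proof of Theorem \ref{thm2} is complete.

\section{Proof of Theorem \ref{thm3}}\label{sec4}

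In case (b), the admissible polynomials have degree at most $q/p^k$, so $\rho_q(d)\leq q/p^k$. Thus (b) follows from Theorem \ref{thm2} and Example \ref{fermat}. The first assertion of (a) is Remark \ref{rem-one}. These two facts give (c) for $d=2$ and $d=\sqrt q+1$. For the other degrees, (c) follows from Theorem \ref{thm2} and Lemma \ref{lem-rho}(ii), (iv).

For the second assertion of (a) we need an auxiliary polynomial.

\begin{lem}\label{lem-aux}
Suppose that $p\nmid d(d-1)$, and let $K\supseteq\F_q$ be a finite field. There is a polynomial $G\in\F_q[z_1,\dots,z_e]$ of degree $d$, for some $e$, such that:
\begin{enumerate}
\item[(i)] its part of degree $d$ has no nonzero critical point in $\Bbbk^e$;
\item[(ii)] no critical value of $G$ on $\Bbbk^e$ lies in $K$;
\item[(iii)] $\sum_{z\in\F_q^e}\psi(G(z))\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $d\geq3$. Let $q_0=q^f$ be the order of the field generated over $\F_q$ by the $(d-1)$-th roots of unity, and let $\ell$ be a prime factor of $d-1$. For a large integer $v$, put $m:=[K:\F_q]\,\ell^v$, $e:=fm$ and $Q:=q^e$, so that $K\subseteq\F_Q$. Let $b$ generate $\F_Q^*$ and put $u(z):=z^d-dbz$.

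For $\alpha\in\F_Q^*$, write $\Tr_{\F_Q/\F_q}(\alpha u(z))$ as a polynomial $G_\alpha$ in the coordinates of $z$ in a basis of $\F_Q$ over $\F_q$. After a linear change of variables over $\Bbbk$, it becomes
$$\sum_{i=0}^{e-1}\alpha^{q^i}\left(Z_i^d-d\,b^{q^i}Z_i\right)\ .$$
So (i) holds. Choose $\xi$ with $\xi^{d-1}=b$ and put $w:=\alpha b\xi$. The critical values of $G_\alpha$ are the sums $(1-d)\sum_i\zeta_iw^{q^i}$, where $\zeta_i^{d-1}=1$.

We have $w^Q=\zeta w$, where $\zeta:=b^{(Q-1)/(d-1)}$ has order $d-1$. Thus $\zeta_iw^{q^i}$ is an eigenvector of the $\F_Q$-linear map $z\mapsto z^Q$. Its eigenvalue $\zeta^{q^i}$ is never $1$, and it equals $\zeta$ exactly when $f\mid i$. So if a critical value lies in $\F_Q$, then $\sum_{i<m}\zeta_{fi}\tau^i(w)=0$, where $\tau(z):=z^{q_0}$. Since also $(\tau^m-\zeta)(w)=0$, the element $w$ is then killed by $(\tau^m-\zeta)/\pi$ for some irreducible factor $\pi$ of $\tau^m-\zeta$ in $\F_{q_0}[\tau]$. For a given $\pi$, this leaves at most $Qq_0^{-\deg\pi}$ values of $w$.

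The roots of $\pi$ have multiplicative order divisible by $\ell^v$. Hence $\ell^v$ divides $q_0^{\deg\pi}-1$, and so $\deg\pi\geq\kappa m$ for some $\kappa>0$ independent of $v$. Thus (ii) fails for at most $mq_0^{-\kappa m}Q=o(Q)$ values of $\alpha$.

Let $\Sigma_\alpha$ be the sum in (iii) for $G_\alpha$. The curve $(z^d-z'^d)/(z-z')=db$ has a nonsingular projective closure. By orthogonality and the Hasse--Weil bound,
$$\sum_{\alpha\neq0}|\Sigma_\alpha|^2=Q\cdot\#\{(z,z')\in\F_Q^2: z\neq z',\ u(z)=u(z')\}=(1+o(1))Q^2\ .$$
By Weil's bound, $|\Sigma_\alpha|^2\leq(d-1)^2Q$. So (iii) holds for at least $((d-1)^{-2}-o(1))Q$ values of $\alpha$. For large $v$, some $\alpha$ satisfies both (ii) and (iii).
\end{proof}

Assume now that $d_j\leq d$ for some $j\geq1$. If $p\nmid d$ and the integer $k$ of Example \ref{fermat} is less than $r$, the Fermat hypersurfaces prove the assertion. So we may assume that $p\mid d$ or $k=r$.

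We can then choose $j\geq1$ with $d_j<d$. Indeed, this is clear if $p\nmid d$. If $p\mid d$ and $d_j=d$, then $p\mid a_j$ and $d_{j-1}=d/p$. Moreover, Lemma \ref{lem-rho}(i) gives $(d-1)^2\geq q\geq p^2$. The case $d=p+1$, $q=p^2$ has $k<r$, so $d\geq p+2$.

We consider forms
$$F:=g_0-x_0^{d-d_j}g_j+x_0^d\,G(z/x_0)+\gamma x_0^d\qquad(\gamma\in\F_q)\ ,$$
where $z$ denotes the last $e$ of the variables $x_i$. We choose $g_0$, $g_j$ and $G$ as follows, so that $V(F)$ is nonsingular for every $\gamma$.

\medskip

\noindent\textit{Case $p\mid d$.} Take $g_0,g_j$ as in Example \ref{chain}, $e=1$ and $G:=z^d+\eta z^p$, with $\eta\in\F_q$. The formula \eqref{partials} remains valid. Since $d-1$ is not a power of $p$, we have $a_0,a_j\geq2$. So a singular point has $x_n=x_{n-1}=\dots=x_0=0$. At that point $F=z^d\neq0$.

\medskip

\noindent\textit{Case $p\mid d-1$.} Take $g_i:=\sum_{l=1}^{n}x_l^{d_i}$ for $i=0,j$, together with $e=1$ and $G:=z^{d-1}+\eta z^p+z$. Then $\partial F/\partial z=x_0^{d-1}$. So a singular point has $x_0=0$, and then $x_1=\dots=x_n=0$. At that point $\partial F/\partial x_0=z^{d-1}\neq0$.

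\medskip

\noindent\textit{Case $p\nmid d(d-1)$.} Let $K$ be generated over $\F_q$ by the critical values of $x^d-x^{d_j}$. Take $G$ from Lemma \ref{lem-aux} and $g_i:=\sum_{l=1}^{n+1-e}x_l^{d_i}$ for $i=0,j$. By (i), there is no singular point with $x_0=0$. On $x_0=1$, each critical value of $F$ is the sum of an element of $K$ and a critical value of $G$. It is nonzero by (ii).

\medskip

In the first two cases, $\eta\mapsto\sum_z\psi(G(z))$ is the Fourier transform of a nonzero function. So in all three cases we can fix $G$, independent of $n$, with $\sum_z\psi(G(z))\neq0$. Also $g_j=g_0^{p^j}$ on $\F_q^N$, and the distribution of $(g_0,x_0,z)$ tends to the uniform one, by Examples \ref{fermat} and \ref{chain}.

On $x_0=0$ the proportion of zeros of $F$ therefore tends to $1/q$. On $x_0=1$ it tends to the probability $\Pi(\gamma)$ that $t-t^{p^j}+G(z)=-\gamma$, where $t$ and $z$ are independent and uniform. The mean of $\Pi$ is $1/q$. Since $\psi(t-t^{p^j})=1$, we have
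$$\sum_\gamma\Pi(\gamma)\psi(-\gamma)=q^{-e}\sum_z\psi(G(z))\neq0\ .$$
So $\Pi$ is not constant, and $\Pi(\gamma)>1/q$ for some $\gamma$. For this $\gamma$ we get $\lim q\,\delta(F)>1$. By \eqref{density}, Theorem \ref{thm3} follows.

\end{document}
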